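\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\baselineskip 15pt

\title{\sc the exponent $5/3$ for the polynomial $x(y-z)$\\ in arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite subset of a field of characteristic $p$, with
$|A|\le p^{1/2}$ if $p>0$. In positive characteristic the best known
lower bound for $|A(A\pm A)|$ is $|A|^{32/21-o(1)}$. We show that
$$
|A(A-A)|\ge |A|^{5/3-o(1)},\qquad |A(A+A)|\ge |A|^{8/5-o(1)}.
$$
The first bound extends to all sets the exponent that Stepanov's
method gives for multiplicative subgroups of $\mathbb{F}_p$. For three
arbitrary sets in the same range we also save a power over the
point-plane bound for the number of solutions of $ab+c=a'b'+c'$.
\end{abstract}

\section{Introduction}

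Let $\mathbb{F}$ be a field of characteristic $p$. The case of main
interest is the prime field $\mathbb{F}_p$; in characteristic zero we
put $p=\infty$ and $1/p=0$. For finite sets $A,B,C\subset\mathbb{F}$
write
$$
A(B\pm C)=\{a(b\pm c):\ a\in A,\ b\in B,\ c\in C\},
$$
and define $A+A$, $AA$, $AB+C$ and similar sets in the same way. All
implied constants are absolute.

The sum-product theorem of Bourgain, Katz and Tao~\cite{BKT} was given
a sharp form for large sets by Garaev~\cite{Gar}, who proved that
$$
|A+A||AA|\gg\min\{p|A|,\ |A|^4/p\}\qquad(A\subset\mathbb{F}_p).
$$
This is optimal for $|A|>p^{2/3}$. In the same range, character sums
show that each of the sets $A(A-A)$, $A(A+A)$ and $AA+A$ occupies a
positive proportion of $\mathbb{F}_p$. These arguments weaken for
smaller sets and give nothing for $|A|\le p^{1/2}$. Rudnev's
point-plane theorem~\cite{Rud} shows that the three sets have
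$\gg |A|^{3/2}$ elements whenever $|A|\le p^{2/3}$,
see~\cite{RRS,AMRS}. Even over the reals, the known improvements of
the exponent $3/2$ are small, see~\cite{MRS,RW,Blo}.

Recently Lewko~\cite{Lew} proved the Szemer\'edi--Trotter theorem in
arbitrary fields; for prime fields it was obtained independently by
Miao and Xie~\cite{MX}. Zhi~\cite{Zhi} deduced that for
$|A|=N\le p^{1/2}$ one has, up to factors $N^{o(1)}$,
$$
|A(A\pm A)|\ge N^{32/21},\qquad |AA+A|\ge N^{129/85},
$$
$$
|AA+AA|\ge N^{214/135},\qquad |AA-AA|\ge N^{6681/4175}.
$$
These exponents are approximately $1.524$, $1.518$, $1.585$ and
$1.600$. More is known for a multiplicative subgroup $G$ of
$\mathbb{F}_p^*$, for which $G(G-G)=G-G$. By Stepanov's method,
Shkredov and Vyugin~\cite{SV} proved that
\begin{equation}\label{eqn:SV}
|G-G|\gg |G|^{5/3}(\log|G|)^{-1/2}\qquad (|G|\ll p^{1/2}).
\end{equation}
Our main result gives this exponent without any structural hypothesis.

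\begin{theorem}\label{thm:diff}
Let $A\subset\mathbb{F}^*$ and $B\subset\mathbb{F}$, with $|A|=m\ge1$
and $|B|=n\ge3$, and let $L=\log(2mn)$. Then
$$
|A(B-B)|^3\gg\frac{m^2n^3}{(L+mn/p)(L+mn^2/p^2)}.
$$
\end{theorem}

For sums we obtain a smaller exponent, but the three sets may be
different.

\begin{theorem}\label{thm:sum}
Let $A\subset\mathbb{F}^*$ and $B,C\subset\mathbb{F}$ have $N\ge2$
elements each, and let $L=\log(2N)$. Then
$$
|A(B+C)|^5\gg\frac{N^8}{(L+N^2/p)(L+N^3/p^2)^2}.
$$
\end{theorem}

Thus for $|A|=N\le p^{1/2}$ we have
\begin{equation}\label{eqn:small}
|A(A-A)|\gg\frac{N^{5/3}}{(\log N)^{2/3}},\qquad
|A(A+A)|\gg\frac{N^{8/5}}{(\log N)^{3/5}},
\end{equation}
and for $p^{1/2}\le N\le p^{2/3}$ we have
$$
|A(A-A)|\gg\frac{Np^{1/3}}{(\log N)^{2/3}},\qquad
|A(A+A)|\gg\frac{N^{6/5}p^{1/5}}{(\log N)^{3/5}}.
$$
These bounds exceed $N^{3/2}$ by a power in the whole range
$N<p^{2/3-\varepsilon}$. They also hold for the larger sets $AA-AA$
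and $AA+AA$ respectively. The exponent $8/5$ for $AA+AA$ exceeds the
value $127/80$ obtained over the reals by Rudnev and
Stevens~\cite{RS}. Any increase of the exponent $5/3$
in~\eqref{eqn:small} would improve~\eqref{eqn:SV}.

For the polynomial $xy+z$ we estimate the number of solutions of the
corresponding equation in six variables. The point-plane theorem gives
$O(N^{9/2})$ for this number.

\begin{theorem}\label{thm:affine}
Let $A\subset\mathbb{F}^*$ and $B,C\subset\mathbb{F}$ have $N$ elements
each, where $2\le N\le p^{1/2}$. Then the equation
$$
ab+c=a'b'+c',\qquad a,a'\in A,\quad b,b'\in B,\quad c,c'\in C,
$$
has $O(N^{9/2-1/42}(\log N)^{25/21})$ solutions. In particular,
$$
|AB+C|\gg N^{32/21}(\log N)^{-25/21}.
$$
\end{theorem}

Finally, in the bound for $AB-AB$ two of the four variables can be
fixed.

\begin{theorem}\label{thm:pinned}
Under the hypotheses of Theorem~\ref{thm:diff}, suppose also that
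$m\le n$. Then there are $a,a'\in A$ such that
$$
|aB-a'B|^3\gg\frac{m^2n^3}{(L+mn/p)(L+mn^2/p^2)}.
$$
\end{theorem}

We do not expect these exponents to be optimal. Our results do not
lower the threshold $p^{2/3}$ for occupying a positive proportion of
$\mathbb{F}_p$, and we obtain no new bound for $\max\{|A+A|,|AA|\}$
itself.

The counting of triples that we use goes back to Schoen and
Shkredov~\cite{SS}. It is known to give the exponent $5/3$ for the
difference set of a set which has both a small third energy and few
solutions of $x_1+x_2+x_3=x_4+x_5+x_6$. This was used for sets with
few products by Murphy, Rudnev, Shkredov and Shteinikov~\cite{MRSS},
and for convex sets by Cushman, Demeter and Wu~\cite{CDW}, who also
treat sums. An arbitrary set $B$ need have neither property. The point
of the present paper is that the family of dilates $aB$, $a\in A$,
always has both properties on average, and that the count can be
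carried out for the whole family at once. The main step is
Lemma~\ref{lem:trace}, which reduces a sixth moment of bilinear
character sums to a count of collinear triples. There we bound a
largest eigenvalue by the trace of a cube, as in~\cite{Shk,GM}. The
proof of Theorem~\ref{thm:affine} also uses the eigenvalue method of
Shkredov~\cite{Shk} and, as in~\cite{RW}, a passage to quotients of
affine maps.

\section{Lemmas}

We use the following result of Lewko~\cite[Theorem~1]{Lew}: the number
$I$ of incidences between $u$ points and $v$ lines in $\mathbb{F}^2$
satisfies
\begin{equation}\label{eqn:ST}
I\le 3(uv)^{2/3}+u+v+\frac{2uv}{p}.
\end{equation}

A line $y=\lambda x+t$ with $\lambda\ne0$ will be called oblique. Given
a grid $X\times Y$, we denote by $i(\lambda,t)$ the number of its
points on this line.

\begin{lemma}\label{lem:lines}
Let $X,Y\subset\mathbb{F}$ be finite nonempty sets and $q=|X||Y|$. Then
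\begin{equation}\label{eqn:rich}
\sum_{\substack{\lambda\ne0,\ t\\ i(\lambda,t)\ge\max\{2,\,8q/p\}}}
i(\lambda,t)^3\ll q^2\log(2q).
\end{equation}
The number $T$ of ordered triples of distinct points of $X\times Y$
that lie on an oblique line satisfies
\begin{equation}\label{eqn:T}
T\ll q^2(\log(2q)+q/p).
\end{equation}
If $X=Y$, then for any finite set $A\subset\mathbb{F}^*$,
\begin{equation}\label{eqn:coll}
\sum_{a,a'\in A}\ \sum_{t:\ i(a'/a,t)\ge2}i(a'/a,t)^3
\ll |A||X|^4\Bigl(\log(2|X|)+\frac{|A||X|^2}{p^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
An oblique line contains at most $\min\{|X|,|Y|\}\le q^{1/2}$ points of
the grid. Let $\max\{2,8q/p\}\le k\le q^{1/2}$, and let $v$ be the
number of oblique lines with at least $k$ points. If $k\ge4$,
then~\eqref{eqn:ST} gives $kv/2\le3(qv)^{2/3}+q$, whence
$$
v\ll q^2/k^3+q/k\ll q^2/k^3.
$$
If $k<4$, the same bound follows from $v\le q^2$. Dyadic summation
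proves~\eqref{eqn:rich}.

It remains to consider the lines with fewer than $8q/p$ points. Two
points determine a line, so these lines contribute at most
$(8q/p)q^2$ to $T$. Since $\sum_t i(\lambda,t)=q$, they contribute at
most $|A|^2(8q/p)^2q$ to~\eqref{eqn:coll}. For the other lines we
apply~\eqref{eqn:rich}, noting that each $\lambda$ has at most $|A|$
representations as $a'/a$.
\end{proof}

Below $\xi$ runs over the characters of the discrete additive group of
$\mathbb{F}$, and $\int$ denotes integration in $\xi$ with respect to
the Haar probability measure. For $\mathbb{F}_p$ this is the average
over the $p$ additive characters. The integral $\int\xi(x)$ equals $1$
for $x=0$ and $0$ otherwise. For a finitely supported function $f$ we
put $\widehat f(\xi)=\sum_xf(x)\xi(x)$. We write $z_+=\max\{z,0\}$.

In the next two lemmas $A\subset\mathbb{F}^*$ and $B\subset\mathbb{F}$
are nonempty, $|A|=m$, $|B|=n$, $L=\log(2mn)$ and
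\begin{equation}\label{eqn:r}
r(x)=\#\{(a,b,b')\in A\times B\times B:\ a(b-b')=x\}.
\end{equation}
The function $r$ is even, $r(x)\le r(0)=mn$, $\sum_xr(x)=mn^2$, and
$$
\widehat r(\xi)=\sum_{a\in A}\Bigl|\sum_{b\in B}\xi(ab)\Bigr|^2\ge0.
$$

\begin{lemma}\label{lem:trace}
The number $J$ of solutions of
$$
a_1(b_1-b_1')+a_2(b_2-b_2')+a_3(b_3-b_3')=0
$$
with $a_j\in A$, $b_j,b_j'\in B$ and $b_j\ne b_j'$ satisfies
$J\ll m^2n^5(L+mn/p)$. If $m\le n$, then moreover
\begin{equation}\label{eqn:sixth}
\int\widehat r^{\,3}\ll m^2n^5(L+mn/p).
\end{equation}
\end{lemma}

\begin{proof}
Denote the sets $A,B$ by $X,Y$ in such an order that $|X|\ge|Y|$. Let
$M=(\xi(xy))_{x\in X,\,y\in Y}$, and let $s=s(\xi)$ be the square of
the operator norm of $M$. A matrix and its transpose have the same
norm, so in either order
\begin{equation}\label{eqn:norm}
\widehat r(\xi)\le ns(\xi).
\end{equation}
Consider the Hermitian matrix $H=M^*M-|X|\,\mathrm{Id}$. Its diagonal
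is zero, and for $y\ne y'$ its $(y,y')$ entry is
$\sum_{x\in X}\xi(x(y'-y))$. Its largest eigenvalue is $s-|X|$. Each
eigenvalue $\mu$ is at least $-|X|$, so that $\mu^3+|X|\mu^2\ge0$.
Therefore
$$
(s-|X|)_+^3\le\operatorname{tr}H^3+|X|\operatorname{tr}H^2.
$$
The integral of $\operatorname{tr}H^2$ counts the solutions of
$(x-x')(y-y')=0$ with $y\ne y'$, and is at most $|X||Y|^2$. The
integral of $\operatorname{tr}H^3$ counts the solutions of
$$
x_1(y_2-y_1)+x_2(y_3-y_2)+x_3(y_1-y_3)=0
$$
with $x_j\in X$ and pairwise distinct $y_j\in Y$. This equation says
that the three distinct points
$$
(x_1,y_3),\qquad(x_2,y_1),\qquad(x_3,y_2)
$$
are collinear. Their line is not horizontal. Vertical lines account
for at most $|X||Y|^3\le m^2n^2$ solutions, and oblique lines are
covered by~\eqref{eqn:T}. Hence
\begin{equation}\label{eqn:s}
\int\bigl(s-\max\{m,n\}\bigr)_+^3\ll m^2n^2(L+mn/p).
\end{equation}

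If $m\ge n$, then by~\eqref{eqn:norm}
$$
J=\int(\widehat r-mn)^3\le n^3\int(s-m)_+^3,
$$
and~\eqref{eqn:s} gives the required bound. Now let $m\le n$.
By~\eqref{eqn:norm}, for each $\xi$ either $\widehat r\le2n^2$ or
$\widehat r\le2n(s-n)_+$. Thus
$$
J\le\int\widehat r^{\,3}\le4n^4\int\widehat r+8n^3\int(s-n)_+^3.
$$
Since $\int\widehat r=r(0)=mn$, the lemma follows from~\eqref{eqn:s}.
\end{proof}

\begin{lemma}\label{lem:third}
If $m\le n$, then
$$
\sum_xr(x)^3\ll m^2n^4(L+mn^2/p^2).
$$
\end{lemma}

\begin{proof}
Put $\tau_0=\max\{4n,8mn^2/p\}$. The elements with $r(x)<\tau_0$
contribute at most $\tau_0^2mn^2\ll mn^4+m^3n^6/p^2$. For
$\tau_0\le\tau\le mn$ let $X=\{x:\ r(x)\ge\tau\}$. There are at least
$\tau|X|$ incidences between the points of $X\times B$ and the $mn$
distinct lines $y=x/a+b'$, where $a\in A$, $b'\in B$.
By~\eqref{eqn:ST},
$$
\tau|X|/2\le3(|X|mn^2)^{2/3}+mn.
$$
Hence $\tau^3|X|\ll m^2n^4+mn\tau^2\ll m^2n^4$. It remains to sum over
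$O(L)$ dyadic values of $\tau$.
\end{proof}

\section{Proof of Theorem~\ref{thm:diff}}

Let $\omega(x,y)$ be the number of quadruples
$(a,b_1,b_2,b_3)\in A\times B^3$ with pairwise distinct $b_1,b_2,b_3$
such that
$$
a(b_1-b_2)=x,\qquad a(b_2-b_3)=y.
$$
Suppose that $(a,b_1,b_2,b_3)$ and $(a',b_1',b_2',b_3')$ give the same
pair $(x,y)$. Then $b_j-(a'/a)b_j'$ does not depend on $j$. In other
words, the three distinct points $(b_j',b_j)$ of $B\times B$ lie on a
line of slope $a'/a$. By~\eqref{eqn:coll},
\begin{equation}\label{eqn:omega}
\sum_{x,y}\omega(x,y)^2\ll mn^4(L+mn^2/p^2).
\end{equation}

Put $U=A(B-B)$ and
$$
P=\Bigl\{x\ne0:\ r(x)\ge\frac{mn(n-1)}{10|U|}\Bigr\}.
$$
At most one tenth of the $mn(n-1)$ triples $(a,b,b')$ with $b\ne b'$
have $a(b-b')\notin P$. Consequently, for at least seven tenths of the
$mn(n-1)(n-2)$ quadruples above, all three elements
$$
a(b_1-b_2),\qquad a(b_2-b_3),\qquad a(b_3-b_1)
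$$
belong to $P$. Let $\Delta$ be the number of pairs $(x,y)$ with
$x,y,-x-y\in P$. The sum of $\omega(x,y)$ over these pairs is
$\gg mn^3$, so the Cauchy--Schwarz inequality and~\eqref{eqn:omega}
give
$$
\Delta\gg\frac{mn^2}{L+mn^2/p^2}.
$$
On the other hand, each of these pairs yields $r(x)r(y)r(-x-y)$
solutions of the equation in Lemma~\ref{lem:trace}. Therefore
$$
\Delta\Bigl(\frac{mn(n-1)}{10|U|}\Bigr)^3\le J\ll m^2n^5(L+mn/p).
$$
Comparing the last two estimates proves the theorem.

\section{Proof of Theorem~\ref{thm:sum}}

Put $U=A(B+C)$ and $Q=L+N^3/p^2$. We may suppose that $|U|\le N^2/4$.
Let $r_B$ and $r_C$ be the functions~\eqref{eqn:r} for the pairs
$(A,B)$ and $(A,C)$. Let $\sigma(x)$ be the number of triples in
$A\times B\times C$ with $a(b+c)=x$, and let
$$
P=\Bigl\{x:\ \sigma(x)\ge\frac{N^3}{100|U|}\Bigr\}.
$$
At most $N^3/100$ triples have $a(b+c)\notin P$. For $a\in A$ let $C_a$
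be the set of those $c\in C$ for which $a(b+c)\in P$ holds for at least
$2N/3$ elements $b\in B$. Define $B_a\subset B$ symmetrically. There
are at most $3N^2/100$ pairs $(a,c)$ with $c\notin C_a$, and at most
$3N^2/100$ pairs $(a,b)$ with $b\notin B_a$. Thus at least $9N^3/10$
triples satisfy $b\in B_a$ and $c\in C_a$. Let $\sigma_1(x)$ count
those of them for which $a(b+c)=x$, and put
\begin{align*}
u(x)&=\#\{(a,b,b'):\ a\in A,\ b,b'\in B_a,\ a(b-b')=x\},\\
v(x)&=\#\{(a,c,c'):\ a\in A,\ c,c'\in C_a,\ a(c-c')=x\}.
\end{align*}
The Cauchy--Schwarz inequality in the variable $a$ shows that
\begin{equation}\label{eqn:CS}
|\widehat\sigma_1|^2\le\widehat u\,\widehat v,\qquad
|\widehat\sigma|^2\le\widehat r_B\,\widehat r_C.
\end{equation}
Hence, by Parseval's identity,
$$
\frac{4N^6}{5|U|}\le\sum_x\sigma_1(x)^2
\le\Bigl(\sum_xu(x)^2\Bigr)^{1/2}\Bigl(\sum_xv(x)^2\Bigr)^{1/2}.
$$
Interchanging $B$ and $C$ if necessary, we may suppose that the second
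factor is at least as large as the first. Since
$v(0)^2\le N^4\le N^6/(4|U|)$, we get
$$
\sum_{x\ne0}v(x)^2\ge\frac{N^6}{2|U|}.
$$
Further, $v\le r_C$, so Lemma~\ref{lem:third} gives
$\sum_xv(x)^3\ll N^6Q$. Put $V=\sum_{x\ne0}v(x)^{3/2}$. By H\"older's
inequality,
\begin{equation}\label{eqn:V}
V^2\ge\Bigl(\sum_{x\ne0}v(x)^2\Bigr)^3\Bigl(\sum_{x\ne0}v(x)^3\Bigr)^{-1}
\gg\frac{N^{12}}{|U|^3Q}.
\end{equation}

We now bound $V$ from above. For $x,y\in P$ let $w(x,y)$ be the number
of quadruples $(a,b,c,c')$ with $a\in A$, $b\in B$, $c,c'\in C_a$,
$c\ne c'$ and
$$
a(b+c)=x,\qquad a(b+c')=y.
$$
For given $a\in A$ and $c,c'\in C_a$ there are at least $N/3$ elements
$b$ for which both $a(b+c)$ and $a(b+c')$ lie in $P$. As
$x-y=a(c-c')$, it follows that
$$
\frac{NV}{3}\le\sum_{x,y\in P}w(x,y)\,v(x-y)^{1/2},
$$
and so
\begin{equation}\label{eqn:Vupper}
N^2V^2\ll\Bigl(\sum_{x,y\in P}w(x,y)^2\Bigr)
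\Bigl(\sum_{x,y\in P}r_C(x-y)\Bigr).
\end{equation}

If $(a,b,c,c')$ and $(\alpha,\beta,\gamma,\gamma')$ give the same pair
$(x,y)$ and $\lambda=\alpha/a$, then
$$
c-\lambda\gamma=c'-\lambda\gamma'=-b+\lambda\beta.
$$
Thus the points $(\gamma,c)$, $(\gamma',c')$, $(-\beta,-b)$, of which
the first two are distinct, lie on a line of slope $\lambda$. Together
with $a$ and $\alpha$ they determine both quadruples.
Applying~\eqref{eqn:coll} with $X=C\cup(-B)$, we see that the first
factor in~\eqref{eqn:Vupper} is $O(N^5Q)$.

For the second factor we use the definition of $P$,
then~\eqref{eqn:CS}, and then H\"older's inequality
with~\eqref{eqn:sixth}:
\begin{align*}
\sum_{x,y\in P}r_C(x-y)
&\ll\frac{|U|^2}{N^6}\sum_{x,y}\sigma(x)\sigma(y)r_C(x-y)
=\frac{|U|^2}{N^6}\int|\widehat\sigma|^2\,\widehat r_C\\
&\le\frac{|U|^2}{N^6}\int\widehat r_B\,\widehat r_C^{\;2}
\ll|U|^2N(L+N^2/p).
\end{align*}
Hence $V^2\ll|U|^2N^4Q(L+N^2/p)$. Together with~\eqref{eqn:V} this
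proves the theorem.

\section{Proof of Theorem~\ref{thm:affine}}

We need one more moment of the function~\eqref{eqn:r}.

\begin{lemma}\label{lem:threehalves}
In the notation of~\eqref{eqn:r}, if $m\le n\le p^{1/2}$ and
$L=\log(2mn)$, then
$$
\sum_{x\ne0}r(x)^{3/2}\ll m^{17/14}n^{5/2}L^{9/7}.
$$
\end{lemma}

\begin{proof}
For a dyadic number $\tau$ with $1\le\tau\le mn$ put
$$
D=\{x\ne0:\ \tau\le r(x)<2\tau\},\qquad S=\sum_{x\in D}r(x).
$$
There are $O(L)$ such numbers $\tau$, so it suffices to show that
\begin{equation}\label{eqn:goal}
\tau S^2\ll m^{17/7}n^5L^{4/7}.
\end{equation}
We may suppose that $D$ is nonempty. Note that $D=-D$. For $a\in A$
consider the real symmetric matrices
$$
T_a=\bigl(1_D(a(b-b'))\bigr)_{b,b'\in B},\qquad
R_a=\bigl(r(a(b-b'))\bigr)_{b,b'\in B}.
$$
The matrix $R_a$ is positive semidefinite because $\widehat r\ge0$, and
$R_a\ge\tau T_a$ entrywise. Let $e_a$ be the sum of the entries of
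$T_a$, so that $\sum_ae_a=S$. The largest eigenvalue $\mu$ of $T_a$ is
at least $e_a/n$, and it has a unit eigenvector $f$ with nonnegative
coordinates. Computing the trace in an orthonormal eigenbasis of $T_a$
that contains $f$, we obtain
$$
\operatorname{tr}(T_aR_aT_a)\ge\mu^2\langle R_af,f\rangle
\ge\tau\mu^3\ge\tau e_a^3/n^3.
$$
We sum this over $a$ and use $\sum_ae_a^3\ge S^3/m^2$. The trace is the
sum of
$$
1_D(a(b_1-b_2))\,1_D(a(b_2-b_3))\,r(a(b_1-b_3))
$$
over $b_1,b_2,b_3\in B$. The terms with $b_1=b_3$ contribute $mnS$ in
total. In all other nonzero terms the $b_j$ are pairwise distinct.
Hence, with $\omega$ as in~\eqref{eqn:omega},
\begin{equation}\label{eqn:spectral}
\frac{\tau S^3}{m^2n^3}\le mnS+\sum_{x,y\in D}\omega(x,y)r(x+y).
\end{equation}
If the first term on the right is the larger one, then
$\tau S^2\le2m^3n^4$, and~\eqref{eqn:goal} follows since $m\le n$.

Suppose that the second term is at least as large as the first. By
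Lemmas~\ref{lem:trace} and~\ref{lem:third},
$$
\sum_{x,y\in D}r(x+y)\le\frac1{\tau^2}\int\widehat r^{\,3}
\ll\frac{m^2n^5L}{\tau^2},
$$
$$
\sum_{x,y\in D}r(x+y)^3\le|D|\sum_zr(z)^3\ll\frac{Sm^2n^4L}{\tau}.
$$
The geometric mean of these bounds gives
$$
\sum_{x,y\in D}r(x+y)^2\ll m^2n^{9/2}S^{1/2}\tau^{-3/2}L.
$$
Applying the Cauchy--Schwarz inequality in~\eqref{eqn:spectral} and
using~\eqref{eqn:omega}, we get
$$
\frac{\tau^2S^6}{m^4n^6}\ll m^3n^{17/2}S^{1/2}\tau^{-3/2}L^2,
$$
that is, $\tau^7S^{11}\ll m^{14}n^{29}L^4$. Since $S\le mn^2$, this
implies $\tau^7S^{14}\ll m^{17}n^{35}L^4$, which is~\eqref{eqn:goal}.
\end{proof}

Let $E$ be the number of solutions in Theorem~\ref{thm:affine}. Write
the equation as
$$
b=\lambda b'+t,\qquad\lambda=a'/a,\quad t=(c'-c)/a.
$$
For $\lambda\in A/A$ put $A_\lambda=\{a^{-1}:\ a\in A,\ \lambda a\in A\}$,
and let $r_\lambda$ be the function~\eqref{eqn:r} for the pair
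$(A_\lambda,C)$. Then
$$
E=\sum_{\lambda,t}r_\lambda(t)\,i(\lambda,t),
$$
where $i(\lambda,t)$ refers to the grid $B\times B$. We have
$|A_\lambda|\le N$ and $\sum_\lambda|A_\lambda|=N^2$. The terms with
$t=0$ contribute at most $N^4$, because $r_\lambda(0)=N|A_\lambda|$ and
$i(\lambda,0)\le N$. The terms with $i(\lambda,t)<8$ contribute at most
$8N^4$. By Lemma~\ref{lem:threehalves},
$$
\sum_\lambda\sum_{t\ne0}r_\lambda(t)^{3/2}
\ll N^{5/2}(\log N)^{9/7}\sum_\lambda|A_\lambda|^{17/14}
\le N^{33/7}(\log N)^{9/7}.
$$
Since $N^2\le p$, the lines with $i(\lambda,t)\ge8$ are covered
by~\eqref{eqn:rich}. H\"older's inequality now gives
$$
E\ll N^4+\bigl(N^{33/7}(\log N)^{9/7}\bigr)^{2/3}\bigl(N^4\log N\bigr)^{1/3}
\ll N^{94/21}(\log N)^{25/21}.
$$
Here $94/21=9/2-1/42$. The second assertion follows from
$|AB+C|\ge N^6/E$.

\section{Proof of Theorem~\ref{thm:pinned}}

Let $K$ be the maximum of $|aB-a'B|$ over $a,a'\in A$. For a triple
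$(a_1,a_2,a_3)\in A^3$ let $J_1$ and $J_2$ be the numbers of solutions,
in $b_j,b_j'\in B$, of
$$
a_1(b_1-b_1')=a_2(b_2-b_2')=a_3(b_3-b_3')
$$
and of
$$
a_1(b_1-b_1')+a_2(b_2-b_2')+a_3(b_3-b_3')=0,
$$
respectively. Summed over all triples, $J_1$ gives $\sum_xr(x)^3$ and
$J_2$ gives $\int\widehat r^{\,3}$. Fix a triple for which each of
$J_1,J_2$ is at most three times its mean value. By
Lemmas~\ref{lem:trace} and~\ref{lem:third},
\begin{equation}\label{eqn:J1J2}
J_1J_2\ll\frac{n^9}{m^2}(L+mn/p)(L+mn^2/p^2).
\end{equation}

Take indices modulo $3$. Let $P_j$ be the set of elements having at
least $n^2/(10K)$ representations as $a_jb-a_{j+1}b'$ with $b,b'\in B$.
Let $\Delta$ be the number of solutions of $x_1+x_2+x_3=0$ with
$x_j\in P_j$. For at least $7n^3/10$ triples $(b_1,b_2,b_3)\in B^3$,
the elements
$$
x_j=a_jb_j-a_{j+1}b_{j+1}\qquad(j=1,2,3)
$$
form such a solution. Two triples $(b_j)$ and $(b_j')$ give the same
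$(x_1,x_2,x_3)$ exactly when they form a solution counted by $J_1$.
Hence $\Delta\gg n^6/J_1$ by the Cauchy--Schwarz inequality.

On the other hand, substituting any representations
$x_j=a_jb_j-a_{j+1}b_{j+1}'$ into $x_1+x_2+x_3=0$ produces a solution
counted by $J_2$, and different choices produce different solutions.
Thus $\Delta\,(n^2/(10K))^3\le J_2$. It follows that
$K^3\gg n^{12}/(J_1J_2)$, and~\eqref{eqn:J1J2} completes the proof.

\begin{thebibliography}{99}

\bibitem{AMRS} E. Aksoy Yazici, B. Murphy, M. Rudnev and I. D. Shkredov,
{\it Growth estimates in positive characteristic via collisions},
Int. Math. Res. Not. (2017); arXiv:1512.06613.

\bibitem{Blo} T. F. Bloom, {\it Control and its applications in additive
combinatorics}, arXiv:2501.09470.

\bibitem{BKT} J. Bourgain, N. Katz and T. Tao, {\it A sum-product
estimate in finite fields, and applications}, Geom. Funct. Anal.
{\bf 14} (2004), 27--57.

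\bibitem{CDW} A. Cushman, C. Demeter and S. Wu, {\it Near optimal
three-fold additive energy bound for points on convex curves},
arXiv:2608.12316.

\bibitem{Gar} M. Z. Garaev, {\it The sum-product estimate for large
subsets of prime fields}, Proc. Amer. Math. Soc. {\bf 136} (2008),
2735--2739.

\bibitem{GM} L. Guth and J. Maynard, {\it New large value estimates for
Dirichlet polynomials}, arXiv:2405.20552.

\bibitem{Lew} M. Lewko, {\it A Szemer\'edi--Trotter theorem in arbitrary
fields}, arXiv:2609.27023.

\bibitem{MX} C. Miao and R. Xie, {\it The Szemer\'edi--Trotter estimate
in finite field with its applications}, arXiv:2609.35190.

\bibitem{MRS} B. Murphy, O. Roche-Newton and I. D. Shkredov,
{\it Variations on the sum-product problem II}, arXiv:1703.09549.

\bibitem{MRSS} B. Murphy, M. Rudnev, I. D. Shkredov and Yu. N. Shteinikov,
{\it On the few products, many sums problem}, J. Th\'eor. Nombres
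Bordeaux {\bf 31} (2019), 573--602.

\bibitem{RRS} O. Roche-Newton, M. Rudnev and I. D. Shkredov, {\it New
sum-product type estimates over finite fields}, Adv. Math. {\bf 293}
(2016), 589--605.

\bibitem{RW} O. Roche-Newton and A. Warren, {\it New expander bounds
from affine group energy}, arXiv:1905.03701.

\bibitem{Rud} M. Rudnev, {\it On the number of incidences between points
and planes in three dimensions}, Combinatorica {\bf 38} (2018),
219--254.

\bibitem{RS} M. Rudnev and S. Stevens, {\it An update on the sum-product
problem}, arXiv:2005.11145.

\bibitem{SS} T. Schoen and I. D. Shkredov, {\it On sumsets of convex
sets}, Combin. Probab. Comput. {\bf 20} (2011), 793--798.

\bibitem{Shk} I. D. Shkredov, {\it Some new results on higher energies},
arXiv:1212.6414.

\bibitem{SV} I. D. Shkredov and I. V. Vyugin, {\it On additive shifts of
multiplicative subgroups}, Sb. Math. {\bf 203} (2012), 844--863.

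\bibitem{Zhi} Y. Zhi, {\it Incidence methods for algebraic expanders over
arbitrary fields}, arXiv:2611.24034.

\end{thebibliography}

\end{document}
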